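\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\bs}{\backslash}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\re}{Re}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\begin{document}

\title[Domains of holomorphy for analytic vectors]
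{Domains of holomorphy for analytic vectors of unitary representations of simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a connected, non-compact, simple Lie group inside a simply connected complexification $G_\C$, and let $(\pi,\Hc)$ be a unitary representation of $G$. The orbit map
$$f_v:G\to\Hc,\quad g\mapsto\pi(g)v$$
of an analytic vector $v$ has a natural domain of existence $D_v$. It is a \emph{tube}, that is, a Riemann domain over $G_\C$ to which the left action of $G$ lifts. For irreducible $\pi$ and $K$-finite $v$, Kr\"otz \cite{Kr} showed that the maximal $G\times K_\C$-invariant domain of extension is $G_\C$, the preimage $\Xi K_\C$ of the crown domain, or one of two larger domains $\Xi^\pm K_\C$. Here we allow all analytic vectors and solve the Levi problem for $\pi$: which tubes are of the form $D_v$?

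The answer compares two closed invariant cones in $\gf^*$. One is Howe's wave front set $\WF(\pi)$. The other is the \emph{conormal cone} $N(D)$ of a Stein tube $D$. If $D\subset G_\C$ has smooth boundary and invariant defining function $\rho$, then $N(D)$ is generated by the functionals
$$X\mapsto \frac{d}{dt}\Big|_{t=0}\rho(\exp(-itX)m)\qquad(m\in\partial D).$$
The general definition is given in Section \ref{s3}. We prove (see Theorem \ref{main} below):

\begin{thm}\label{t1}
Let $(\pi,\Hc)$ be a unitary representation of $G$ with no non-zero subrepresentation of positive energy. A tube $D$ equals $D_v$ for some non-zero analytic vector $v\in\Hc$ if and only if
\begin{enumerate}
\item $D$ is Stein,
\item $N(D)\subseteq\WF(\pi)$, and
\item $N(D)$ is not contained in a closed half-space.
\end{enumerate}
\end{thm}

An irreducible $\pi$ satisfies the hypothesis unless it is trivial or a highest or lowest weight representation. If $G$ is not Hermitian, the hypothesis just says that $\pi$ has no non-zero invariant vectors, and (iii) just says that $D\ne G_\C$. No regularity of the boundary is assumed. The next theorem needs no hypothesis on $\pi$.

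\begin{thm}\label{t2}
Let $(\pi,\Hc)$ be any unitary representation of $G$.
\begin{enumerate}
\item Every $D_v$ is Stein and satisfies $N(D_v)\subseteq\WF(\pi)$. Equality holds for some $v\neq0$.
\item If $D$ is a Stein tube and $N(D)$ is not contained in a closed half-space, then the vectors whose orbit maps extend to $D$ are dense in $\Hc$.
\end{enumerate}
\end{thm}

So the wave front set can be read off from the shape of a single domain of holomorphy. Two representations as in Theorem \ref{t1} have the same domains of holomorphy precisely when they have the same wave front set. For irreducible representations this means the same associated variety \cite{Ro,SV}, and only finitely many families of domains occur. For tempered representations, \cite{HHO} makes condition (ii) explicit in terms of coadjoint orbits. On the other hand, for non-Hermitian $G$ the \emph{maximal} domains do not depend on $\pi$ at all (Corollary \ref{cmax}), just as the answer of \cite{Kr} does not. For highest and lowest weight representations we obtain Theorem \ref{t2}, but not a characterization.

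Most earlier work concerns $K$-finite vectors and the crown; see \cite{AG,KS,KO,Kr,LP,Si}. General analytic vectors were studied by Nelson \cite{Ne} and Goodman \cite{Go}. Their extension along $K_\C$ is measured by the Paley--Wiener theorems of \cite{GKKS,GK}. Belti\c t\u a and Neeb \cite{BN1,BN2} bound their extension along certain one-parameter subgroups and study the vectors that extend to a given tube. Bergman spaces on thin tubes are treated in \cite{DP}, and Stein tubes with an additional $K$-symmetry in \cite{GI}. The necessity of (ii) is modelled on the continuation of holomorphic solutions of differential equations across non-characteristic boundaries \cite{Ki,Ze,BS}.

Several techniques are borrowed. The boundary distance along vector fields and the averaging over translates go back to Hirschowitz \cite{Hi}, and the convexity of invariant plurisubharmonic functions to Loeb \cite{Lo}. Proposition \ref{pexh} is an argument of Hopf--Rinow type as in \cite{BP}. We also use localized vectors in the spirit of \cite{NV}, the relaxed limits of viscosity theory \cite{CIL}, Gaussian wave packets \cite{Sj}, and the $L^2$-estimates of H\"ormander and Demailly \cite{Hor,De}.

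\section{Notation}

The groups $G\subseteq G_\C$ are as in the introduction. We fix a maximal compact subgroup $K$ with Cartan decomposition $\gf=\kf\oplus\pf$, and put $n=\dim\gf$. We also fix an inner product on $\gf$, extend it to a Hermitian one on $\gf_\C$, and write $B_r\subset\gf_\C$ for the open ball of radius $r$. Left translation gives a Hermitian form $\omega_0$ and a volume form $dV$ on $G_\C$. Elements of $\gf^*$ are extended complex linearly. Cones need not be convex.

A \emph{tube} is a connected complex manifold $D$ with a continuous $G$-action, an equivariant local biholomorphism $p:D\to G_\C$, and a base point $o\in p^{-1}(1)$. The action is free and proper, so $G\bs D$ is a manifold of dimension $n$. For $z\in D$ and $Z\in\gf_\C$ we denote by $z\exp Z$ and $\exp(Z)z$ the end points of the lifts from $z$ of the paths $p(z)\exp(tZ)$ and $\exp(tZ)p(z)$, $0\le t\le1$, whenever these lifts exist. The curves $t\mapsto\exp(-itX)z$, $X\in\gf$, are called \emph{geodesics}. If an invariant function $f$ is differentiable at $z$, its differential is recorded by $\mu_f(z)\in\gf^*$, where
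$$\mu_f(z)(X)=\frac{d}{dt}\Big|_{t=0}f(\exp(-itX)z).$$
Note that $\mu_f(gz)=\Ad^*(g)\mu_f(z)$.

Representations are unitary and non-zero. We put $A_X=-i\,d\pi(X)$ for $X\in\gf$. Let $\Oc_\pi(D)$ be the Fr\'echet space of equivariant holomorphic maps $F:D\to\Hc$. Via $F\mapsto F(o)$ it is the space of vectors whose orbit maps extend to $D$. The values of $F$ are analytic vectors, and for small $t$
\begin{equation}\label{eA}
F(\exp(-itX)z)=\sum_{k\ge0}\frac{t^k}{k!}A_X^kF(z).
\end{equation}

For an analytic vector $v$, let $D_v$ be the connected component of the germ of $f_v$ at $1$ in the space of germs of holomorphic maps from $G_\C$ to $\Hc$. The identity $f(gx)=\pi(g)f(x)$, for $g\in G$ near $1$, persists under analytic continuation. Hence $D_v$ is a tube, and $f_v$ extends to an element of $\Oc_\pi(D_v)$. Like every domain of existence, $D_v$ is locally pseudoconvex; the classical proof by Hartogs series applies to vector-valued maps. So $D_v$ is Stein by the theorem of Docquier and Grauert \cite{DG}. We write $\Dc(\pi)$ for the family of all $D_v$ with $v\ne0$.

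\begin{lem}\label{lV}
The space $V_z=\{F(z)\mid F\in\Oc_\pi(D)\}$ is stable under $d\pi(\gf)$. Its closure is $G$-invariant and independent of $z\in D$.
\end{lem}

\begin{proof}
The left invariant holomorphic vector fields $R_Z$ preserve $\Oc_\pi(D)$, and $d\pi(X)F(z)=R_{\Ad(p(z))^{-1}X}F(z)$. If $w\perp V_z$, then all derivatives of $\langle F,w\rangle$ vanish at $z$. Thus $V_z^\perp$ is the orthogonal complement of the invariant set $\bigcup_FF(D)$.
\end{proof}

We recall a fact about cones \cite{Vi}.

\begin{lem}\label{lcone}
Let $C\ne\{0\}$ be a closed convex invariant cone in $\gf$. Then $C=\gf$, or $G$ is Hermitian and $C$ contains a non-zero central element of $\kf$.
\end{lem}

\begin{proof}
If $C\neq\gf$, the ideal $C\cap-C$ vanishes. Then the $K$-average of a non-zero element of $C$ is non-zero, and it is central in $\kf$.
\end{proof}

We say that $\pi$ has \emph{positive energy} if $A_X\ge0$ for some $X\ne0$. By Lemma \ref{lcone}, $G$ then acts trivially, or $G$ is Hermitian and the spectrum of the center of $\kf$ lies in a half-line. In the second case an irreducible $\pi$ is a highest or lowest weight representation.

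The \emph{wave front set} $\WF(\pi)\subseteq\gf^*$ is the closure of the union of $\{0\}$ and the wave front sets at $1$ of all matrix coefficients $\langle\pi(\cdot)v,w\rangle$. Our sign convention is fixed by the Fourier transform
$$T(b,\eta)=\int_\gf b(X)e^{-i\eta(X)}\pi(\exp X)\,dX\qquad(b\in C_c(\gf),\ \eta\in\gf^*).$$
By \cite[Th.~1.4]{Ho} (see also \cite[Sect.~2]{HHO}), $\xi\ne0$ lies outside $\WF(\pi)$ if and only if there are neighborhoods $V$ of $0\in\gf$ and $\Omega$ of $\xi$ such that, as $k\to\infty$,
\begin{equation}\label{eWF}
\sup_{\eta\in\Omega}\|T(b,k\eta)\|=O(k^{-N})\quad\text{for all $N$ and all }b\in C_c^\infty(V).
\end{equation}

\subsection{The example of $G=\Sl(2,\R)$}
Let $\mathbb H^\pm\subset\mathbb P^1(\C)$ be the upper and lower half planes, and let $S^\pm\subset\mathbb H^\pm$ be finite and non-empty. The identity component of
$$\{x\in G_\C\mid xS^+\subset\mathbb H^+,\ xS^-\subset\mathbb H^-\}$$
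is a tube. Such tubes arise from principal series vectors, viewed as functions on $\mathbb P^1(\R)$, with singularities at $S^+\cup S^-$. The choice $S^\pm=\{\pm i\}$ gives $\Xi K_\C$.

At a smooth boundary point $m$, a point of $mS^\pm$ has reached some $b\in\mathbb P^1(\R)$. The conormal at $m$ annihilates the stabilizer of $b$ in $\gf$, so it is nilpotent. The sets $S^+$ and $S^-$ contribute the two halves of the nilpotent cone, which is the wave front set of the principal series. If we omit the condition on $S^-$, only one half remains; this is what happens for $\Xi^+K_\C$.

\section{Remarks on Stein tubes}\label{s3}

For a tube $D$ we define the invariant functions
$$d(z)=\sup\{r\mid z\exp Z\text{ is defined for all }Z\in B_r\},\qquad\phi=-\log d.$$
Two elementary facts will be used repeatedly.

\begin{itemize}
\item[(U)] For each $\varepsilon>0$ there is $\delta>0$ such that $d(z)\ge\varepsilon$ and $|Z|<\delta$ imply that $z\exp Z$ is defined and $d(z\exp Z)\ge\delta$.
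\item[(L)] Let $\gamma_j$ be paths in $\{d\ge\varepsilon\}$ with a common initial point. If $p\circ\gamma_j$ converges uniformly, then $\gamma_j$ converges to a lift of the limit.
\end{itemize}
The first follows from the continuity of multiplication at $1$. For the second, write the limit as $p(\gamma_j(t))\exp Z_j(t)$ with $Z_j\to0$ uniformly. In particular, a lift that stays in $\{d\ge\varepsilon\}$ can always be continued.

\begin{lem}\label{lphi}
Let $D\ne G_\C$ be a Stein tube.
\begin{enumerate}
\item $\phi$ is finite, plurisubharmonic, and convex along geodesics.
\item $\phi$ is locally Lipschitz and locally semiconvex.
\item $\phi$ is not constant on any non-empty open set.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The closed submanifold $\{(z,Z,z')\mid p(z')=p(z)\exp Z\}$ of $D\times\gf_\C\times D$ is Stein and is spread over $D\times\gf_\C$. Its boundary distance in the $\gf_\C$-directions at $(z,0,z)$ is $d(z)$. Hence $\phi$ is plurisubharmonic or identically $-\infty$.

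For $X\in\gf$, the subharmonic function $\lambda\mapsto\phi(\exp(\lambda X)z)$ is independent of $\re\lambda$. So along a geodesic $\phi$ is convex or identically $-\infty$. If $\phi(z)=-\infty$, it follows that $\phi=-\infty$ near $z$, hence everywhere. Then $p$ is a covering and $D=G_\C$.

(ii) The function $\phi$ is locally bounded above. The inequality $\phi(\exp(iX)z)\ge2\phi(z)-\phi(\exp(-iX)z)$ bounds it below near $z$. Being locally bounded and convex along geodesics, it is locally Lipschitz. In a chart of $G\bs D$ there is a geodesic through each point $x$ with each velocity $h$, and it has the form $x+th+O(t^2|h|^2)$, locally uniformly. Therefore $\phi(x+h)+\phi(x-h)-2\phi(x)\ge-C|h|^2$, which is semiconvexity.

(iii) Suppose that $d=r$ on a neighborhood of $z$. Choose $s\in(0,\frac12)$ so small that $z\exp(sZ)$ lies in this neighborhood for $|Z|<2r$. Then $z\exp Z=(z\exp sZ)\exp((1-s)Z)$ is defined for $|Z|<r/(1-s)$, a contradiction.
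\end{proof}

We call $z$ \emph{regular} if $\phi$ has a second order Taylor expansion at $z$. By Alexandrov's theorem \cite[Th.~A.2]{CIL}, almost all points are regular. At a regular point the Levi form of the expansion is non-negative, by the sub-mean value inequality.

\subsection{The boundary of a tube}
For a Stein tube $D\ne G_\C$, the \emph{conormal cone} $N(D)$ is the closed cone generated by the functionals $\mu_\phi(z)$, where $z$ runs over the points at which $\phi$ is differentiable. We put $N(G_\C)=\{0\}$. The cone $N(D)$ is invariant. It is already generated by the regular points, since the differential of a semiconvex function is continuous on the set where it exists. The next lemma recovers the description given in the introduction.

\begin{lem}\label{lsm}
Let $D\subsetneq G_\C$ be a Stein tube with smooth boundary and invariant defining function $\rho$. For each $m\in\partial D$ there are points $z\in D$, arbitrarily close to $m$, such that $m=z\exp Z$ in $G_\C$ with $|Z|=d(z)$, the function $\phi$ is smooth near $z$, and $\mu_\phi(z)\in\R_{>0}\,\mu_\rho(m)$. Moreover, $N(D)$ is the closed cone generated by $\mu_\rho(\partial D)$.
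\end{lem}

\begin{proof}
For $z$ near $m$ and small $r$, consider the function
$$\theta\mapsto\big(\rho(z\exp r\theta)-\rho(z)\big)/r$$
on the unit sphere of $\gf_\C$. At $r=0$ it is linear and non-zero. So it has a unique, non-degenerate maximum at a point $\theta(z,r)$ that depends smoothly on $(z,r)$. Put $h(z,r)=\rho(z\exp r\theta(z,r))$. Then $\partial_rh>0$, and $d$ is the solution of $h(z,d(z))=0$.

For fixed small $r>0$, the map $z\mapsto z\exp r\theta(z,r)$ is $C^1$-close to the identity, so it takes the value $m$ at some $z$. There $d(z)=r$. Since $\theta(z,r)$ is a critical point, differentiation gives $\mu_\phi(z)=\mu_\rho(m)/(r\,\partial_rh)$.

Conversely, let $\phi$ be differentiable at $z$, and choose $m=z\exp Z\in\partial D$ with $|Z|=d(z)$. If $\mu_\rho(m)(X)>0$, then $\exp(-itX)m\notin D$ for small $t>0$, and so $\mu_\phi(z)(X)\ge0$. Hence $\mu_\phi(z)\in\R_{\ge0}\,\mu_\rho(m)$.
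\end{proof}

\begin{lem}\label{lray}
Let $D\ne G_\C$ be a Stein tube and $X\in\gf$. The following are equivalent.
\begin{enumerate}
\item $\xi(X)\le0$ for all $\xi\in N(D)$.
\item For every $z\in D$ the geodesic $\exp(-itX)z$ is defined for all $t\ge0$, and $\phi$ is non-increasing on it.
\item For some $z\in D$ this geodesic is defined for all $t\ge0$, and $\phi$ is bounded above on it.
\end{enumerate}
\end{lem}

\begin{proof}
Under (i), the Lipschitz function $\phi$ is non-increasing along almost all, hence all, lines of the flow. By (L), these lines do not end in finite forward time. So (i) implies (ii). Clearly (ii) implies (i) and (iii).

Let $\mathcal A$ be the set of points $z$ as in (iii). By convexity, $\phi$ is non-increasing on the ray from any $z\in\mathcal A$. Left and right translations commute. So by (U), $\mathcal A$ contains $z\exp B_\delta$ for each $z\in\mathcal A$, where $\delta$ depends only on a lower bound for $d(z)$. Thus $\mathcal A$ is open and closed, and (iii) implies (ii).
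\end{proof}

We call a Stein tube \emph{two-sided} if $N(D)$ is not contained in a closed half-space.

\begin{cor}\label{cnh}
If $G$ is not Hermitian, then every Stein tube $D\ne G_\C$ is two-sided.
\end{cor}

\begin{proof}
The elements $X$ satisfying Lemma \ref{lray}(i) form a closed convex invariant cone. It is not $\gf$, since $\phi$ is not constant. Apply Lemma \ref{lcone}.
\end{proof}

\section{Two-sided tubes}

In this section $D$ is a two-sided Stein tube. Our goal is an invariant weight for the $\db$-equation on $D$.

\begin{prop}\label{pexh}
The sets $\{\phi\le c\}$ are compact modulo $G$, and $p$ is injective.
\end{prop}

\begin{proof}
Fix $z\in D$. Let $U\subseteq\gf$ be the open star-shaped set of all $X$ for which $\exp(-iX)z$ is defined, and consider
$$E:U\to G\bs D,\quad X\mapsto G\exp(-iX)z.$$
For $c\ge\phi(z)$, the set $U_c=\{X\in U\mid\phi(E(X))\le c\}$ is star-shaped by convexity and closed in $\gf$ by (L). If it were unbounded, it would contain a ray, which Lemma \ref{lray} excludes. Hence $U_c$ is compact and $E$ is proper.

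We claim that
\begin{equation}\label{einj}
X\in U,\ \exp(-iX)\in G\quad\Longrightarrow\quad X=0.
\end{equation}
Indeed, all conjugates $X'$ of such an $X$ satisfy $\exp(-iX')\in G$. So $E$ maps $U\cap\Ad(G)X$ into a single fiber of $G\bs D\to G\bs G_\C$, and this fiber is discrete. Consequently the set of $g\in G$ with $\Ad(g)X\in E^{-1}(E(X))$ is open. It is also closed, because $E^{-1}(E(X))$ is compact. Thus $\Ad(G)X$ is bounded. The elements with bounded orbit form a proper ideal of $\gf$, so $X=0$.

By \eqref{einj}, $E^{-1}(Gz)=\{0\}$, and $dE(0)$ is invertible. So the proper map $E$ has degree one modulo $2$ and is surjective. It follows that $G\bs\{\phi\le c\}=E(U_c)$ is compact.

Finally, let $p(z')=p(z)$, and write $z'=g\exp(-iX)z$ with $g\in G$ and $X\in U$. Then $g\exp(-iX)=1$. By \eqref{einj} we get $X=0$ and $g=1$.
\end{proof}

From now on we regard a two-sided tube as a domain in $G_\C$.

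\begin{prop}\label{ppsh}
There is a smooth invariant function $\Psi\ge0$ on $D$ which is proper on $G\bs D$ and satisfies $i\partial\db\Psi\ge\omega_0$.
\end{prop}

\begin{proof}
Put $\beta=e^\phi$. For small $r$ and a smooth probability density $\varrho$ with compact support in $B_r$, the convolution
$$\beta_\varrho(z)=\int\beta(z\exp Z)\varrho(Z)\,dZ$$
is smooth and invariant on $\{d>r\}$. We claim that it is strictly plurisubharmonic.

For $Z\in\gf_\C$, let $L_Z$ be the real vector field of the flow $z\mapsto\exp(tZ)z$. The operator $\Delta_Z=L_Z^2+L_{iZ}^2$ computes the Levi form in the direction $Z$, and it commutes with the convolution. As $\phi$ is plurisubharmonic and locally Lipschitz,
$$\Delta_Z\beta\ge\beta\big((L_Z\phi)^2+(L_{iZ}\phi)^2\big)$$
in the sense of distributions. Suppose that $\Delta_Z\beta_\varrho(z)=0$ for some $Z\ne0$. Then $L_Z\phi=L_{iZ}\phi=0$ on a non-empty open set $O$. The elements $Y\in\gf_\C$ with $L_Y\phi=0$ on $O$ form a real subalgebra which properly contains $\gf$. It is all of $\gf_\C$, since $\gf_\C/\gf\cong\gf$ is an irreducible $\gf$-module. This contradicts Lemma \ref{lphi}(iii) and proves the claim.

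The rest is the usual patching, as in \cite[Th.~2.6.11]{Hor}. By the claim, Proposition \ref{pexh} and a partition of unity on $G\bs D$, we find for each integer $j\ge0$ a smooth invariant function $\beta_j$ on $D$ which satisfies $|\beta_j-\beta|<\frac14$ and is strictly plurisubharmonic near $\{\beta\le j+1\}$.

Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$. The function $\theta_j=\chi(\beta_j-j+\frac12)$ vanishes on $\{\beta\le j-\frac34\}$ and is plurisubharmonic near $\{\beta\le j+1\}$. On $\{j\le\beta\le j+1\}$ it is positive and strictly plurisubharmonic. This last set is compact modulo $G$. So we can choose $a_j>0$ inductively such that on it $\sum_{l\le j}a_l\theta_l$ is at least $j$ and has Levi form at least $\omega_0$. The locally finite sum $\Psi=\sum_j a_j\theta_j$ has the required properties.
\end{proof}

\section{Representation theory}

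\subsection{Approximate eigenvectors}
A sequence of smooth unit vectors $w_j$, together with numbers $k_j\to\infty$, is said to be \emph{localized at} $\xi\in\gf^*$ if
$$\|(k_j^{-1}A_X-\xi(X))w_j\|\to0\qquad(X\in\gf).$$

\begin{lem}\label{lloc}
Let $(w_j,k_j)$ be localized at $\xi$. Let $b_j\in C_c(\gf)$ be uniformly bounded, with $b_j(Y/k_j)\to1$ for every $Y\in\gf$. Then for every neighborhood $\Omega$ of $\xi$,
$$\liminf_j\ k_j^n\sup_{\eta\in\Omega}\|T(b_j,k_j\eta)w_j\|>0.$$
\end{lem}

\begin{proof}
Take $a\in C_c^\infty(\Omega)$ with $a(\xi)=1$, and put $\hat a(Y)=\int a(\eta)e^{-i\eta(Y)}d\eta$. Then
$$k_j^n\int a(\eta)\,T(b_j,k_j\eta)w_j\,d\eta=\int b_j(Y/k_j)\,\hat a(Y)\,\pi(\exp(Y/k_j))w_j\,dY.$$
By the spectral theorem,
$$\|\pi(\exp(Y/k_j))w_j-e^{i\xi(Y)}w_j\|\le\|(k_j^{-1}A_Y-\xi(Y))w_j\|\to0.$$
Dominated convergence and Fourier inversion show that the integral is $(2\pi)^nw_j+o(1)$.
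\end{proof}

\begin{lem}\label{lWF}
We have $\xi\in\WF(\pi)$ if and only if some sequence is localized at $\xi$.
\end{lem}

\begin{proof}
This is clear for $\xi=0$, so let $\xi\ne0$. If a localized sequence exists, then Lemma \ref{lloc} with a fixed cutoff function $b$ rules out \eqref{eWF}.

Suppose that none exists. Let $X_1,\dots,X_n$ be a basis of $\gf$, and write $A_l=A_{X_l}$ and $\eta_l=\eta(X_l)$. There are $C_0>0$ and a bounded neighborhood $\Omega$ of $\xi$ such that
\begin{equation}\label{eell}
\|w\|\le C_0\sum_l\|(k^{-1}A_l-\eta_l)w\|
\end{equation}
for all smooth $w$, all $\eta\in\Omega$ and all large $k$.

Near $X=0$ we have $d\pi(X_l)\pi(\exp X)w=\sum_mc_{lm}(X)\,\partial_m\pi(\exp X)w$, with smooth functions $c_{lm}$ satisfying $c_{lm}(0)=\delta_{lm}$. Integration by parts gives, on smooth vectors,
\begin{equation}\label{eparts}
(k^{-1}A_l-\eta_l)\,T(b,k\eta)=T(e_lb,k\eta)+k^{-1}T(P_lb,k\eta),
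\end{equation}
where $e_l=\sum_m(c_{lm}-\delta_{lm})\eta_m$ and $P_lb=i\sum_m\partial_m(c_{lm}b)$.

Fix a ball $V$ about $0$ so small that $C_0\sum_l\sup_V|e_l|\le\frac14$ for all $\eta\in\Omega$. For each $N\geq0$ consider the submultiplicative norm
$$\|b\|_N=\sum_{|\alpha|\le N}\frac{\delta_N^{|\alpha|}}{\alpha!}\sup_V|\partial^\alpha b|,$$
with $\delta_N>0$ so small that $C_0\sum_l\|e_l\|_N\le\frac12$ for all $\eta\in\Omega$. Let $M_N(k)$ be the supremum of $\|T(b,k\eta)\|$ over $\eta\in\Omega$ and $b\in C_c^\infty(V)$ with $\|b\|_N\le1$. These numbers are bounded by the volume of $V$. By \eqref{eell} and \eqref{eparts},
$$M_N(k)\le\tfrac12M_N(k)+C_Nk^{-1}M_{N-1}(k)\qquad(N\geq1).$$
Hence $M_N(k)=O(k^{-N})$, which gives \eqref{eWF}.
\end{proof}

\subsection{Necessary conditions}

\begin{prop}\label{pnec}
For every analytic vector $v$ we have $N(D_v)\subseteq\WF(\pi)$.
\end{prop}

\begin{proof}
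We may assume that $D=D_v\ne G_\C$. Let $F\in\Oc_\pi(D)$ extend $f_v$, and put
$$P_k(z,Z)=\frac1{k!}R_Z^kF(z),\qquad u_k(z)=\frac1k\log\max_{|Z|\le1}\|P_k(z,Z)\|.$$
Each $P_k(\cdot,Z)$ belongs to $\Oc_\pi(D)$, and $u_k$ is invariant. We first show that
\begin{equation}\label{erel}
\phi(z)=\limsup_{k\to\infty,\ y\to z}u_k(y).
\end{equation}
If $r<d(z)$, then $F(y\exp Z)$ is bounded for $y$ near $z$ and $|Z|\le r$. By Cauchy's estimates, the right side of \eqref{erel} is at most $-\log r$.

Conversely, suppose that the right side is less than $-\log r$. Then $S(y,Z)=\sum_kP_k(y,Z)$ is holomorphic on $O\times B_r$ for some small neighborhood $O$ of $z$, which we identify with $p(O)$. Fix $Z\in B_r$. For $y$ near $z$ and small $s$, the identity
$$S(y\exp(sZ),(t-s)Z)=S(y,tZ)$$
holds for small $t$, and therefore for $0\le t\le1$. So the germs $x\mapsto S(x\exp(-tZ),tZ)$ at $p(z)\exp(tZ)$ continue $F$ analytically along this path. By the definition of $D_v$, it follows that $d(z)\ge r$. This proves \eqref{erel}.

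Now let $z_0$ be regular. Choose a smooth invariant function $\chi$ near $Gz_0$ with $\mu_\chi(z_0)=\mu_\phi(z_0)$, such that $\phi-\chi$ attains a strict maximum at $Gz_0$ on a compact neighborhood in $G\bs D$. By \eqref{erel} there are $k_j\to\infty$ and $y_j\to z_0$ with $u_{k_j}(y_j)\to\phi(z_0)$. Let $Gz_j$ maximize $u_{k_j}-\chi$ on that neighborhood. Again by \eqref{erel}, every limit point of $Gz_j$ maximizes $\phi-\chi$. So we may assume that $z_j\to z_0$.

Choose $Z_j$ attaining the maximum in the definition of $u_{k_j}(z_j)$, and put $F_j=P_{k_j}(\cdot,Z_j)$. For large $j$, the function $\log\|F_j\|-k_j\chi$ has a local maximum at $z_j$. Let $w_j=F_j(z_j)/\|F_j(z_j)\|$ and $m_j(X)=\langle A_Xw_j,w_j\rangle$. By \eqref{eA},
$$\log\frac{\|F_j(\exp(-itX)z_j)\|}{\|F_j(z_j)\|}=t\,m_j(X)+t^2\|(A_X-m_j(X))w_j\|^2+O(t^3).$$
The first and second order conditions for a maximum give
$$m_j=k_j\,\mu_\chi(z_j),\qquad\|(A_X-m_j(X))w_j\|^2\le C_X\,k_j.$$
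Hence $(w_j,k_j)$ is localized at $\mu_\phi(z_0)$, and Lemma \ref{lWF} applies.
\end{proof}

\begin{prop}\label{pone}
If $v\ne0$ and $D_v$ is not two-sided, then $v$ generates a subrepresentation of positive energy.
\end{prop}

\begin{proof}
Put $D=D_v$. By Lemma \ref{lcone} there is $0\ne X\in\kf$ with $\xi(X)\le0$ on $N(D)$. Let $\tf\ni X$ be a Cartan subalgebra of $\kf$. As $\kf$ acts faithfully on $\pf$, there is a $\tf$-weight vector $Z\in\pf_\C$ with $[-iX,Z]=cZ$ and $c>0$. Then $H=[Z,\bar Z]$ lies in $i\tf$.

The Killing form $B$ satisfies $B(-iX,H)=cB(Z,\bar Z)>0$ and $B([H,Z],\bar Z)=B(H,H)>0$. So after rescaling $Z$ we have $[H,Z]=2Z$. Thus $\{H,Z,\bar Z\}$ is an $\mathfrak{sl}(2)$-triple, and $\exp(2\pi iH)=1$.

By Lemma \ref{lray}, or trivially if $D=G_\C$, the point $z=\exp(-itX)o$ is defined for every $t\ge0$ and satisfies $d(z)\ge d(o)$. For large $t$, therefore,
$$\exp(\lambda Z)z=z\exp(\lambda e^{-ct}Z)$$
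is defined for all complex $\lambda$ with $|\lambda|<2$. We omit $d\pi$ from the notation. It follows that $\|Z^kw\|/k!\to0$ for every $w\in V_z$. The same holds for the component $w_m$ of $w$ in the $m$-eigenspace of $H$, since $Z^kw_m$ is an eigencomponent of $Z^kw$.

Suppose that $w_m\ne0$ for some $m\ge1$, and put $a_k=\|Z^kw_m\|^2$. The adjoint of $Z$ is $-\bar Z$, so
$$a_{k+1}=\|\bar ZZ^kw_m\|^2+(m+2k)a_k.$$
For $k\ge1$, the Cauchy--Schwarz inequality gives $a_k^2\le a_{k-1}\|\bar ZZ^kw_m\|^2$. Hence $a_1/a_0\ge1$ and $a_{k+1}/a_k\ge a_k/a_{k-1}+2k+1$. By induction $a_{k+1}/a_k\ge(k+1)^2$. So $a_k\ge(k!)^2a_0$, a contradiction.

Thus $A_{-iH}=-d\pi(H)\ge0$ on the closure of $V_z$. By Lemma \ref{lV}, this closure is a subrepresentation containing $v$.
\end{proof}

\subsection{Construction of orbit maps}
Throughout this subsection $D$ is a two-sided Stein tube. The following proposition is the heart of the existence proof.

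\begin{prop}\label{ppeak}
Let $\Phi$ be a continuous invariant plurisubharmonic function on $D$. Assume that $\Phi$ has a second order expansion at $z_0$ with positive definite Levi form, and that $\xi=\mu_\Phi(z_0)\in\WF(\pi)$. Then:
\begin{enumerate}
\item There is $F\in\Oc_\pi(D)$ with $F(z_0)\ne0$.
\item If $Q\subset D$ is compact and $\max_Q\Phi<\Phi(z_0)$, then there is no constant $C$ with $\|F(z_0)\|\le C\max_Q\|F\|$ for all $F\in\Oc_\pi(D)$.
\end{enumerate}
\end{prop}

\begin{proof}
We normalize $\Phi(z_0)=0$ and fix $\varepsilon>0$. The constants below are independent of the parameters $k$, $\eta$ and $w$.

\emph{Step 1: a local wave packet.} We use the coordinates $W\mapsto\exp(W)z_0$. By invariance, the linear term of $\Phi$ is $\re i\xi(W)$. So there are a complex quadratic form $q$ and numbers $c,r>0$ with
\begin{equation}\label{elow}
\Phi(\exp(W)z_0)\ge\re\big(i\xi(W)+q(W)\big)+c|W|^2\qquad(|W|\le2r).
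\end{equation}
In particular $\re q\le0$ on $\gf$. We take $r$ so small that $\exp$ is injective on $B_{2r}$ and $G\cap\exp B_{2r}=\exp(\gf\cap B_{2r})$.

Choose $\kappa\in C_c^\infty(B_{2r})$ with $0\le\kappa\le1$ and $\kappa=1$ on $B_r$. Put $\gamma=cr^2/2$, and let $\Omega$ be the set of $\eta\in\gf^*$ with $2r|\eta-\xi|<\min(\gamma,\varepsilon)$. For $k\ge1$ and $\eta\in\Omega$, define $f^0\in C_c^\infty(D)$ by
$$f^0(\exp(W)z_0)=\kappa(W)\,e^{k(i\eta(W)+q(W))}.$$
Since $\db f^0$ is supported where $|W|\ge r$, we obtain from \eqref{elow}
\begin{equation}\label{ef0}
|f^0|\le e^{k(\Phi+\varepsilon)},\qquad|\db f^0|\le Ce^{k(\Phi-\gamma)}.
\end{equation}

\emph{Step 2: correction with decay along $G$.} Let $u(x)=\log\|\Ad x\|^2$, with the Hilbert--Schmidt norm. The form $\omega=i\partial\db u$ is the pull-back of the Fubini--Study form under an immersion, so it is K\"ahler. The derivative of $\Ad$ at $x$ in the left invariant direction $Z$ is $\Ad(x)\ad Z$, so $\omega\le C\omega_0$. Also, $|u(gy)-u(g)|$ is bounded for $g\in G$ and $y$ in a compact set.

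Fix $B>0$ with $\int_Ge^{-Bu}dg<\infty$. With $\Psi$ from Proposition \ref{ppsh} and a large constant $A$, the weight
$$\varphi=2k\Phi+A\Psi-Bu$$
satisfies $i\partial\db\varphi\ge\omega$ for all $k$.

We identify functions with $(n,0)$-forms by means of an invariant holomorphic volume form. On a Stein manifold, the inequality $i\partial\db\varphi\ge\omega$ guarantees that every $\db$-closed $(0,1)$-form $\alpha$ is of the form $\db s$ with
$$\int|s|^2e^{-\varphi}dV\le\int|\alpha|_\omega^2e^{-\varphi}dV,$$
provided the right side is finite \cite{De}. We apply this to $\alpha=\db f^0$. By \eqref{ef0}, we get a holomorphic function $f=f^0-s$ on $D$ with
\begin{equation}\label{es}
\int_D|s|^2e^{-\varphi}dV\le Ce^{-2k\gamma}.
\end{equation}

Let $Q\subset D$ be any compact set, and let $Q'$ be a compact neighborhood of $Q$ with $\max_{Q'}\Phi\le\max_Q\Phi+\gamma/2$. The interior estimate for $\db$ gives, for $g\in G$,
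$$\max_Q|s(g\,\cdot)|\le C_Q\Big(\|s(g\,\cdot)\|_{L^2(Q')}+\max_{gQ'}|\db f^0|\Big).$$
We integrate this over $G$. The last term vanishes for $g$ outside a fixed compact set and is controlled by \eqref{ef0}. For the other term, the Cauchy--Schwarz inequality, Fubini's theorem and the properness of the action give
\begin{align*}
\Big(\int_G\|s(g\,\cdot)\|_{L^2(Q')}\,dg\Big)^2
&\le C\int_G\int_{Q'}|s(gy)|^2e^{Bu(g)}\,dV(y)\,dg\\
&\le C_Q\int_{GQ'}|s|^2e^{Bu}\,dV.
\end{align*}
As $\Phi$ and $\Psi$ are invariant, \eqref{es} yields
\begin{equation}\label{eL1}
\int_G\max_Q|s(g\,\cdot)|\,dg\le C_Q\,e^{k(\max_Q\Phi-\gamma/2)}.
\end{equation}

\emph{Step 3: integration against $\pi$.} For a unit vector $w$, put
$$F(z)=\int_Gf(g^{-1}z)\,\pi(g)w\,dg.$$
Recall that $G$ is unimodular. By \eqref{ef0} and \eqref{eL1} the integral converges locally uniformly. So $F\in\Oc_\pi(D)$, and
\begin{equation}\label{eup}
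\max_Q\|F\|\le C_Q\,e^{k(\max_Q\Phi+\varepsilon)}.
\end{equation}
The contribution of $f^0$ to $F(z_0)$ is $T(b_k,k\eta)w$, where
$$b_k(X)=\kappa(-X)J(X)e^{kq(X)}$$
and $J$ is the density of Haar measure in exponential coordinates, normalized by $J(0)=1$. By \eqref{eL1} with $Q=\{z_0\}$,
$$\|F(z_0)-T(b_k,k\eta)w\|\le Ce^{-k\gamma/2}.$$

The functions $b_k$ are uniformly bounded, and $b_k(Y/k)\to1$. Lemma \ref{lWF} provides a sequence $(w_j,k_j)$ localized at $\xi$. By Lemma \ref{lloc} we can choose $\eta_j\in\Omega$ such that the maps $F_j$ built from $(k_j,\eta_j,w_j)$ satisfy
$$\|F_j(z_0)\|\ge c'k_j^{-n}$$
for some $c'>0$ and all large $j$. This proves (i). For (ii), choose $\varepsilon<-\max_Q\Phi$. Then $\max_Q\|F_j\|$ decays exponentially in $k_j$, by \eqref{eup}.
\end{proof}

\begin{cor}\label{cdense}
For every $\pi$ and every $z\in D$, the space $V_z$ is dense in $\Hc$.
\end{cor}

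\begin{proof}
Otherwise, by Lemma \ref{lV}, $V_z^\perp$ carries a non-zero representation $\sigma$ with $\Oc_\sigma(D)=0$. But $\Psi$ has a minimum $z_0$, and $\mu_\Psi(z_0)=0\in\WF(\sigma)$. This contradicts Proposition \ref{ppeak}(i).
\end{proof}

The weight $\phi$ need not be strictly plurisubharmonic. The next corollary lets us perturb it without moving its differential out of $\WF(\pi)$.

\begin{cor}\label{ccrit}
For each $z\in D$ there is a smooth, invariant, strictly plurisubharmonic function $\psi$ on $D$ with $\mu_\psi(z)=0$.
\end{cor}

\begin{proof}
Let $\sigma$ be the regular representation of $G$. For $F\in\Oc_\sigma(D)$, the function $\|F\|^2$ is smooth, invariant and plurisubharmonic. By \eqref{eA},
$$\mu_{\|F\|^2}(z)(X)=2\langle A_XF(z),F(z)\rangle.$$
Suppose that all these functionals are non-negative on some $X\ne0$. By Lemma \ref{lV} and Corollary \ref{cdense}, $V_z$ is a dense $A_X$-invariant space of analytic vectors. By Nelson's theorem \cite{Ne} it is a core for $A_X$, so $A_X\ge0$. This is impossible, since $\sigma$ is faithful and isomorphic to its complex conjugate.

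Hence the convex cone generated by these functionals lies in no closed half-space, and so it equals $\gf^*$. We can therefore take $\psi=\Psi+\sum_l\|F_l\|^2$ with finitely many suitable $F_l$.
\end{proof}

\subsection{The main results}
We use the Banach--Steinhaus theorem in the following form. For a subset $S\subseteq D$, either the maps $F\in\Oc_\pi(D)$ that are bounded on $S$ form a meagre set, or there are a compact set $Q\subset D$ and a constant $C$ with
\begin{equation}\label{eBS}
\sup_S\|F\|\le C\max_Q\|F\|\qquad(F\in\Oc_\pi(D)).
\end{equation}
For $F\in\Oc_\pi(D)$ and $v=F(o)$, let $\iota:D\to D_v$ send $z$ to the germ of $F$ at $z$. We write $d_v$ and $\phi_v$ for the functions $d$ and $\phi$ of $D_v$. Clearly $d_v\circ\iota\ge d$.

The following theorem contains Theorem \ref{t1}.

\begin{thm}\label{main}
Let $(\pi,\Hc)$ be a unitary representation of $G$.
\begin{enumerate}
\item Every two-sided Stein tube $D$ with $N(D)\subseteq\WF(\pi)$ belongs to $\Dc(\pi)$. In fact $D=D_{F(o)}$ for all $F\in\Oc_\pi(D)$ outside a meagre set.
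\item If $\pi$ has no non-zero subrepresentation of positive energy, then every member of $\Dc(\pi)$ is such a tube. In particular it is a domain in $G_\C$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (ii) follows from Propositions \ref{pnec}, \ref{pone} and \ref{pexh}.

For (i), let $z\in D$ and $S_z=z\exp B_{d(z)}$. We claim that \eqref{eBS} fails for $S=S_z$. The function $\phi$ is unbounded on $S_z$, since otherwise (L) would show that $z\exp Z$ is defined on the closed ball, and hence on a larger one. The interior of $S_z$ is dense in $S_z$, because $\exp$ is a local diffeomorphism on a dense open set. So for any compact $Q$ there is a regular point $y\in S_z$ with $\phi(y)>\max_Q\phi$.

Take $\psi$ from Corollary \ref{ccrit} with $\mu_\psi(y)=0$. Put $\Phi=\phi+\varepsilon\psi$, with $\varepsilon>0$ so small that $\Phi(y)>\max_Q\Phi$. Then $\Phi$ has a second order expansion at $y$ with positive definite Levi form, and
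$$\mu_\Phi(y)=\mu_\phi(y)\in N(D)\subseteq\WF(\pi).$$
Proposition \ref{ppeak}(ii) proves the claim.

Consequently, every $F$ outside a meagre set is unbounded on $S_z$ for all $z$ in a countable dense subset of $D$. Fix such an $F$, and put $v=F(o)$, which is non-zero. At these points $z$ we have $d_v(\iota z)=d(z)$, since $d_v(\iota z)>d(z)$ would make $F$ bounded on $S_z$. So $D_v\neq G_\C$, and $d_v\circ\iota=d$ everywhere by continuity.

The map $\iota$ is open, and it is injective because $p$ is. To see that its image is closed, let $\iota(z_j)\to z'$. Then $d(z_j)\to d_v(z')>0$, and $z'=\iota(z_j)\exp Z_j$ with $Z_j\to0$. So $z'=\iota(z_j\exp Z_j)$ for large $j$. Hence $\iota$ is an isomorphism of tubes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Part (ii) is Corollary \ref{cdense} with $z=o$. In view of Proposition \ref{pnec}, it remains to find $v\ne0$ with $\WF(\pi)\subseteq N(D_v)$.

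Define $\Phi(g\exp(-iX))=|X|^2$ for $g\in G$ and small $X\in\gf$. This function is smooth and invariant, and it is strictly plurisubharmonic on an invariant neighborhood of $G$. The map $X\mapsto\mu_\Phi(\exp(-iX))$ is a diffeomorphism near $0$. For small $c>0$, the tube $D=\{\Phi<c\}$ has smooth strictly pseudoconvex boundary, so it is Stein \cite{DG}. Moreover, each $\xi\ne0$ determines a curve $z_t$, $0\le t\le t_\xi$, with
$$\mu_\Phi(z_t)=t\xi,\qquad z_t\in D\ \text{ for }t<t_\xi,\qquad m_\xi:=z_{t_\xi}\in\partial D.$$
By Lemma \ref{lsm}, $N(D)=\gf^*$, so $D$ is two-sided.

Let $0\ne\xi\in\WF(\pi)$. Since $\Phi(z_t)\to c$ as $t\to t_\xi$, Proposition \ref{ppeak}(ii) shows that \eqref{eBS} fails for $S=\{z_t\mid t<t_\xi\}$. Hence there is a non-zero $F\in\Oc_\pi(D)$ that is unbounded near $m_\xi$ for all $\xi$ in a countable dense subset of $\WF(\pi)\setminus\{0\}$. Put $v=F(o)$.

For such a $\xi$, take $z$ near $m_\xi$ as in Lemma \ref{lsm}. If $d_v(\iota z)>d(z)$, then $F$ would extend across the smooth boundary point $m_\xi$. So $\phi_v\circ\iota\le\phi$, with equality at $z$. The right side is smooth near $z$ and the left side is semiconvex. Hence $\phi_v$ is differentiable at $\iota z$, and
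$$\mu_{\phi_v}(\iota z)=\mu_\phi(z)\in\R_{>0}\,\xi.$$
Thus $\xi\in N(D_v)$. Since $N(D_v)$ is closed, the proof is complete.
\end{proof}

\begin{cor}
Let $\pi$ and $\sigma$ have no non-zero subrepresentations of positive energy. Then $\Dc(\pi)\subseteq\Dc(\sigma)$ if and only if $\WF(\pi)\subseteq\WF(\sigma)$.
\end{cor}

\begin{proof}
Combine Theorem \ref{main} with Theorem \ref{t2}(i).
\end{proof}

\begin{cor}\label{cmax}
Suppose that $G$ is not Hermitian, and let $\mathcal S$ be the family of Stein tubes other than $G_\C$.
\begin{enumerate}
\item $\Dc(L^2(G))=\mathcal S$.
\item Every member of $\mathcal S$ is contained in a maximal one.
\item For every $\pi$ without non-zero invariant vectors, the maximal members of $\Dc(\pi)$ are exactly the maximal members of $\mathcal S$.
\end{enumerate}
\end{cor}

\begin{proof}
By Corollary \ref{cnh}, all members of $\mathcal S$ are two-sided, and so they are domains in $G_\C$. Part (i) follows from Theorem \ref{main} and the equality $\WF(L^2(G))=\gf^*$ \cite{HHO}.

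For (ii), choose $0\ne X\in\gf$ with $\exp(2\pi iX)=1$, for instance the semisimple element of an $\mathfrak{sl}(2)$-triple. By Lemma \ref{lray}, no member of $\mathcal S$ contains the circle $\exp(i\R X)$. So the union of a chain in $\mathcal S$ is different from $G_\C$. It is pseudoconvex, hence Stein, and Zorn's lemma applies.

For (iii), note that $\Dc(\pi)\subseteq\mathcal S$ by Theorem \ref{main}(ii). By Corollary \ref{cdense}, every member of $\mathcal S$ is contained in a member of $\Dc(\pi)$.
\end{proof}

\begin{rem}
The tube $\Xi K_\C$ is Stein \cite{BHH}. It is stable under complex conjugation, so its conormal cone is symmetric, and it is therefore two-sided. It is also right $K$-invariant. Projecting the dense space of Corollary \ref{cdense} to $K$-types, we find that the orbit map of every $K$-finite vector of an irreducible unitary representation extends to $\Xi K_\C$. Thus the extension theorem of Kr\"otz and Stanton \cite{KS} for unitary representations is a special case of Theorem \ref{t2}(ii).
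\end{rem}

\begin{problem}
For a non-trivial highest or lowest weight representation, $\WF(\pi)$ lies in a half-space, so no $D_v$ is two-sided and the weight of Proposition \ref{ppsh} is not available. Which Stein tubes with $N(D)\subseteq\WF(\pi)$ belong to $\Dc(\pi)$ in this case?
\end{problem}

\begin{thebibliography}{GKKS}

\bibitem[AG]{AG} D.~N. Akhiezer and S.~G. Gindikin, \emph{On Stein extensions of real symmetric spaces}, Math. Ann. \textbf{286} (1990).

\bibitem[BP]{BP} J.~K. Beem and P.~E. Parker, \emph{Pseudoconvexity and geodesic connectedness}, Ann. Mat. Pura Appl. \textbf{155} (1989).

\bibitem[BN1]{BN1} D. Belti\c t\u a and K.-H. Neeb, \emph{Holomorphic extension of one-parameter operator groups}, arXiv:2304.09597.

\bibitem[BN2]{BN2} D. Belti\c t\u a and K.-H. Neeb, \emph{Crowned Lie groups and nets of real subspaces}, arXiv:2506.16422.

\bibitem[BS]{BS} J.-M. Bony and P. Schapira, \emph{Existence et prolongement des solutions holomorphes des \'equations aux d\'eriv\'ees partielles}, Invent. Math. \textbf{17} (1972).

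\bibitem[BHH]{BHH} D. Burns, S. Halverscheid and R. Hind, \emph{The geometry of Grauert tubes and complexification of symmetric spaces}, Duke Math. J. \textbf{118} (2003).

\bibitem[CIL]{CIL} M.~G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992).

\bibitem[DP]{DP} G. Della Sala and J.~J. Perez, \emph{Unitary representations of unimodular Lie groups in Bergman spaces}, arXiv:1009.2110.

\bibitem[De]{De} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982).

\bibitem[DG]{DG} F. Docquier and H. Grauert, \emph{Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. \textbf{140} (1960).

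\bibitem[GI]{GI} L. Geatti and A. Iannuzzi, \emph{On univalence of equivariant Riemann domains over the complexification of a non-compact, Riemannian symmetric space}, arXiv:math/0612169.

\bibitem[GK]{GK} H. Gimperlein and B. Kr\"otz, \emph{Lower bounds for matrix coefficients on a real reductive group with applications}, arXiv:2612.18202.

\bibitem[GKKS]{GKKS} H. Gimperlein, B. Kr\"otz, J.~J. Kuit and H. Schlichtkrull, \emph{A Paley--Wiener theorem for Harish-Chandra modules}, arXiv:2010.04464.

\bibitem[Go]{Go} R. Goodman, \emph{Analytic and entire vectors for representations of Lie groups}, Trans. Amer. Math. Soc. \textbf{143} (1969).

\bibitem[HHO]{HHO} B. Harris, H. He and G. \'Olafsson, \emph{Wave front sets of reductive Lie group representations}, Duke Math. J. \textbf{165} (2016).

\bibitem[Hi]{Hi} A. Hirschowitz, \emph{Le probl\`eme de L\'evi pour les espaces homog\`enes}, Bull. Soc. Math. France \textbf{103} (1975).

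\bibitem[H\"o]{Hor} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem[Ho]{Ho} R. Howe, \emph{Wave front sets of representations of Lie groups}, in: Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979), Tata Institute, 1981.

\bibitem[Ki]{Ki} C.~O. Kiselman, \emph{Prolongement des solutions d'une \'equation aux d\'eriv\'ees partielles \`a coefficients constants}, Bull. Soc. Math. France \textbf{97} (1969).

\bibitem[Kr]{Kr} B. Kr\"otz, \emph{Domains of holomorphy for irreducible unitary representations of simple Lie groups}, Invent. Math. \textbf{172} (2008).

\bibitem[KO]{KO} B. Kr\"otz and E. Opdam, \emph{Analysis on the crown domain}, Geom. Funct. Anal. \textbf{18} (2008).

\bibitem[KS]{KS} B. Kr\"otz and R.~J. Stanton, \emph{Holomorphic extensions of representations}, I, Ann. of Math. \textbf{159} (2004); II, Geom. Funct. Anal. \textbf{15} (2005).

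\bibitem[LP]{LP} G. Liu and A. Parthasarathy, \emph{Domains of holomorphy for irreducible admissible uniformly bounded Banach representations of simple Lie groups}, Transform. Groups \textbf{23} (2018).

\bibitem[Lo]{Lo} J.-J. Loeb, \emph{Action d'une forme r\'eelle d'un groupe de Lie complexe sur les fonctions plurisousharmoniques}, Ann. Inst. Fourier \textbf{35} (1985).

\bibitem[Ne]{Ne} E. Nelson, \emph{Analytic vectors}, Ann. of Math. \textbf{70} (1959).

\bibitem[NV]{NV} P.~D. Nelson and A. Venkatesh, \emph{The orbit method and analysis of automorphic forms}, Acta Math. \textbf{226} (2021).

\bibitem[Ro]{Ro} W. Rossmann, \emph{Picard--Lefschetz theory and characters of a semisimple Lie group}, Invent. Math. \textbf{121} (1995).

\bibitem[SV]{SV} W. Schmid and K. Vilonen, \emph{Characteristic cycles and wave front cycles of representations of reductive Lie groups}, Ann. of Math. \textbf{151} (2000).

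\bibitem[Si]{Si} T. Simon, \emph{Polynomial growth of holomorphic extensions of orbit maps of $K$-finite vectors at the boundary of the crown}, arXiv:2403.13572.

\bibitem[Sj]{Sj} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque \textbf{95} (1982).

\bibitem[Vi]{Vi} E.~B. Vinberg, \emph{Invariant convex cones and orderings in Lie groups}, Funct. Anal. Appl. \textbf{14} (1980).

\bibitem[Ze]{Ze} M. Zerner, \emph{Domaines d'holomorphie des fonctions v\'erifiant une \'equation aux d\'eriv\'ees partielles}, C. R. Acad. Sci. Paris \textbf{272} (1971).

\end{thebibliography}

\end{document}
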